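\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\La{{\Lambda}}
\def\Ga{{\Gamma}}
\def\bZ{{\mathbb Z}}
\def\Isg{{\mathcal I}_{g,*}}
\def\Msg{{\mathcal M}_{g,*}}
\def\GT{\hat{\mathcal G}_T}
\def\GI{\hat{\mathcal G}_I}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Opposite diagonals and the Johnson homomorphism]
{Opposite diagonals, signed areas, and the Morita--Penner cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Morita and Penner that the first
Johnson homomorphism, multiplied by six, lifts to a canonical equivariant
$1$-cocycle on the fat graph complex of a once-punctured surface. The cocycle
is exhibited as the coboundary of an explicit sum over the arcs of a
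triangulation. Both the cocycle condition and the cohomology class are read
off from this sum. The argument works over the integers and in every genus.
It uses neither generators nor the abelianization of the Torelli group, and
no particular mapping class is ever evaluated.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed oriented surface of genus $g\geq 1$ with a marked point
$*$, and put $\pi=\pi_1(F,*)$ and $H=H_1(F;\bZ)$. We write $\Msg$ for the
mapping class group of $(F,*)$ and $\Isg$ for the Torelli group, the kernel of
its action on $H$. From the action on the two-step nilpotent quotient of
$\pi$, Johnson \cite{Johnson80} obtained a homomorphism
$$
\tau_1:\Isg\longrightarrow\La^3H.
$$

The group $\Msg$ also acts on a contractible cell complex $\GT$, whose
vertices are the trivalent fat graph spines of $F-\{*\}$ and whose oriented
edges are the Whitehead moves \cite{Harer86}\cite{Penner87}. Morita and Penner
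\cite{MP} assigned to a Whitehead move the product $a\wedge b\wedge c$ of three
of the four homology classes surrounding it. Their principal theorem
\cite[Theorem 3.2]{MP} says that this defines an equivariant cocycle $j$, and
that $[j]=6\tau_1$ on the Torelli group. The purpose of this paper is to prove
that theorem directly from the definition of $\tau_1$.

The substantial assertion is the identity $[j]=6\tau_1$. In \cite{MP},
Johnson's computation of the abelianization of the Torelli group
\cite{Johnson85b} is used to see that $[j]$ is a multiple of $\tau_1$, and the
multiple is found by factoring a bounding pair map into fourteen Whitehead
moves. Two later approaches, both for a surface with one boundary component,
recover $j$ as the first of a series of invariants. Bene, Kawazumi and Penner
\cite{BKP} construct a Magnus expansion for each fat graph by summing along
its boundary cycle, and then compare the expansions before and after a move.
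Massuyeau \cite{Massuyeau} attaches chains in the bar complex of the
fundamental group to fat graphs and to the twelve types of moves that he
distinguishes. This extends Morita's homomorphisms, and he passes to Johnson's
by a theorem of Morita. In both works the relations among moves hold
automatically, because the value of a move is determined by data attached to
its two ends. We borrow this principle.

Here the datum attached to a fat graph is the single tensor
$$
P=\sum_e e^*\otimes A(e).
$$
The sum runs over the arcs $e$ of the dual triangulation, $e^*$ is the opposite
diagonal of the quadrilateral around $e$, and $A$ is a ``signed area'' function
on $\pi$, chosen once and for all. A Whitehead move affects only the terms
coming from one quadrilateral, and one calculation, with no cases, shows that
it changes $P$ by $a\wedge b\wedge c$. An element of the Torelli group fixes
the homology classes $e^*$ and changes $A$ by $2\tau_1$, and it therefore
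changes $P$ by $3\cdot 2\,\tau_1$. The factor $3$ counts the corners of a
triangle.

The function $A$ and its relation to $\tau_1$ are not new. They are essentially
the description of the two-step nilpotent quotient used by Morita
\cite{Morita93}, or the quadratic part of a Magnus expansion as in Kawazumi
\cite{Kawazumi05}. Kuno and Takezawa \cite{KT} cobounded a different cocycle,
due to Penner, by a sum over the vertices of a fat graph, and their formula for
the symplectic form is a close relative of Lemma~\ref{lem:three} below. To our
knowledge, the primitive $P$ and the resulting proof have not appeared before.

Definitions and sign conventions are collected in $\S2$. In $\S3$ we prove the
theorem and deduce a closed formula for the associated crossed homomorphism on
$\Msg$. Some remarks, including the bordered case, make up $\S4$.

\section{Triangulations and the Johnson homomorphism}

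An element of $\pi$ and its class in $H$ are denoted by the same letter.
Products are taken in $\pi$, while sums, wedges and intersection numbers refer
to $H$. A point where a curve $x$ crosses a curve $y$ from the left of $y$ to
its right contributes $+1$ to $x\cdot y$.

Choose standard generators $\alpha_i,\beta_i$ of $\pi$, with the single
relation $\prod_i[\alpha_i,\beta_i]=1$, where $[x,y]=xyx^{-1}y^{-1}$ and
$\alpha_i\cdot\beta_i=1$. Put
$$
\omega=\sum_{i=1}^g\alpha_i\wedge\beta_i,\qquad V=\La^2H/\bZ\omega .
$$
For $\Ga_1=[\pi,\pi]$ and $\Ga_2=[\pi,\Ga_1]$, we have the usual isomorphism
$\Ga_1/\Ga_2\cong V$ sending $[x,y]$ to $x\wedge y$ (see \cite{Labute}). The
{\it Johnson homomorphism} \cite{Johnson80} takes $\varphi\in\Isg$ to the
element of $\Hom(H,V)$ given by
$$
\tau_1(\varphi)(x)=\varphi(x)x^{-1}\bmod\Ga_2 .
$$
To regard its values as $3$-vectors, one makes two standard identifications.
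First, $H\otimes V=\Hom(H,V)$ by Poincar\'e duality, with $h\otimes v$ acting
as $x\mapsto(h\cdot x)\,v$. Second, $\La^3H$ is a submodule of $H\otimes V$ via
\begin{equation}
a\wedge b\wedge c\longmapsto
a\otimes(b\wedge c)+b\otimes(c\wedge a)+c\otimes(a\wedge b).
\label{eq:embed}
\end{equation}
Let us recall why \eqref{eq:embed} is injective. With
$x\wedge y=x\otimes y-y\otimes x$, the same formula embeds $\La^3H$ among the
cyclically invariant tensors in $H^{\otimes3}$. An element of the kernel of
\eqref{eq:embed} thus gives a tensor $h\otimes\omega=\omega\otimes h$.
Contracting the last two factors yields $2g\,h=-h$, so $h=0$.

We describe $\GT$ in the language dual to fat graphs. A vertex is an isotopy
class of triangulations $\Delta$ of $F$ whose only vertex is $*$. Each oriented
arc of $\Delta$ is a based loop and so defines an element of $\pi$; its
homology class is the homology marking of the dual edge in \cite{MP}. An
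oriented $1$-cell is a Whitehead move $W:\Delta\to\Delta'$, which exchanges the
diagonals of a quadrilateral. We name the sides $a,b,c,d$ in counter-clockwise
order and orient them counter-clockwise, so that $abcd=1$. The names are chosen
so that the old diagonal is $ab$ and the new one is $bc$, as in Figure~1. Two
sides may be the same arc of $F$.

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(300,122)(0,-20)
\put(20,0){\vector(1,0){80}}
\put(100,0){\vector(0,1){80}}
\put(100,80){\vector(-1,0){80}}
\put(20,80){\vector(0,-1){80}}
\put(20,0){\line(1,1){80}}
\put(20,0){\vector(1,1){44}}
\put(57,-11){$a$}\put(104,37){$b$}\put(57,84){$c$}\put(9,37){$d$}
\put(43,45){$ab$}
\put(6,-9){$v_0$}\put(102,-9){$v_1$}\put(102,83){$v_2$}\put(6,83){$v_3$}
\put(130,40){\vector(1,0){40}}\put(144,45){$W$}
\put(200,0){\vector(1,0){80}}
\put(280,0){\vector(0,1){80}}
\put(280,80){\vector(-1,0){80}}
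\put(200,80){\vector(0,-1){80}}
\put(280,0){\line(-1,1){80}}
\put(280,0){\vector(-1,1){44}}
\put(237,-11){$a$}\put(284,37){$b$}\put(237,84){$c$}\put(189,37){$d$}
\put(245,45){$bc$}
\put(186,-9){$v_0$}\put(282,-9){$v_1$}\put(282,83){$v_2$}\put(186,83){$v_3$}
\end{picture}

{\bf Figure 1}~A Whitehead move on the dual triangulation.
\end{center}

\medskip

As in \cite{MP}, we take as known that $\GT$ is contractible and that $\Msg$
acts on it with finite cell stabilizers \cite{Harer86}\cite{Penner87}, and that
$\Isg$ is torsion free (see \cite[Chapter 6]{FM}). Hence $\Isg$ permutes the
cells freely, and $\GI=\GT/\Isg$ is a $K(\Isg,1)$. An element $\varphi$ of its
fundamental group is represented by the image of any edge path from $\Delta$ to
$\varphi(\Delta)$.

\section{A primitive for the combinatorial cocycle}

\begin{definition}[\cite{MP}]
For the Whitehead move of Figure~1, put
$$
j(W)=a\wedge b\wedge c\in\La^3H.
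$$
\end{definition}

\begin{theorem}[Morita--Penner]\label{th:main}
The assignment $j$ is a well-defined, $\Msg$-equivariant $1$-cocycle on $\GT$
with values in $\La^3H$. It descends to the $K(\Isg,1)$-complex $\GI$, where
$$
[j]=6\tau_1\quad\text{in}\quad H^1(\GI;\La^3H)\cong\Hom(\Isg,\La^3H).
$$
\end{theorem}

The proof is given after three lemmas. The first provides the area function.

\begin{lemma}\label{lem:area}
There is a function $A:\pi\to V$ such that
\begin{equation}
A(xy)=A(x)+A(y)+x\wedge y\qquad(x,y\in\pi).
\label{eq:area}
\end{equation}
It satisfies $A(x^{-1})=-A(x)$ and
\begin{equation}
A(\varphi(x))-A(x)=2\,\tau_1(\varphi)(x)\qquad(\varphi\in\Isg).
\label{eq:two}
\end{equation}
\end{lemma}

\begin{proof}
The product $(x,s)(y,t)=(x+y,\,s+t+x\wedge y)$ makes $H\times V$ a group, in
which $(x,s)^{-1}=(-x,-s)$ and $[(x,s),(y,t)]=(0,2\,x\wedge y)$. Send
$\alpha_i$ to $(\alpha_i,0)$ and $\beta_i$ to $(\beta_i,0)$. The relator goes
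to $(0,2\omega)=(0,0)$, so we obtain a homomorphism $x\mapsto(x,A(x))$ on
$\pi$. This gives \eqref{eq:area} and $A(x^{-1})=-A(x)$.

On $\Ga_1$ the function $A$ is additive and takes $[x,y]$ to $2\,x\wedge y$, so
it is twice the projection $\Ga_1\to V$. Applying \eqref{eq:area} to the
product of $\varphi(x)x^{-1}\in\Ga_1$ and $x$ gives \eqref{eq:two}.
\end{proof}

Next we define the opposite diagonals. In the universal cover of $F$, choose a
lift of $*$, identify the set of all lifts with $\pi$, and label each lift $v$
by its class $|v|\in H$. A path from $v$ to $w$ then projects to a loop of
homology class $|w|-|v|$.

\begin{definition}
Let $e$ be an oriented arc of a triangulation $\Delta$. A lift of $e$ borders
two triangles of the lifted triangulation. Call their corners opposite to it
the {\it left apex} $l$ and the {\it right apex} $r$, and put
$$
e^*=|r|-|l|\in H,
$$
which does not depend on the lift. Set
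$$
P(\Delta)=\sum_{e\in\Delta}e^*\otimes A(e)\in H\otimes V.
$$
\end{definition}

In such sums each arc is taken once, with either orientation. The choice does
not matter, since reversing $e$ changes the sign of both factors. Note also
that $\varphi(e)^*=\varphi(e^*)$ for $\varphi\in\Msg$, where the left side is
formed in $\varphi(\Delta)$.

\begin{lemma}\label{lem:three}
For every triangulation $\Delta$ and every $f\in\Hom(H,V)=H\otimes V$,
$$
\sum_{e\in\Delta}e^*\otimes f(e)=3f.
$$
\end{lemma}

\begin{proof}
By linearity we may take $f=x\otimes v$, so it suffices to show
\begin{equation}
\sum_{e\in\Delta}(x\cdot e)\,e^*=3x\qquad(x\in H).
\label{eq:three}
\end{equation}
Represent $x$ by a closed curve missing $*$ and transverse to $\Delta$, and
lift it to a path starting inside a triangle. Along this path, keep track of
the sum of the labels of the three corners of the current triangle. Crossing a
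lift of $e$ from left to right replaces the left apex by the right apex and so
adds $e^*$; the opposite crossing subtracts $e^*$. The total change is
therefore the left side of \eqref{eq:three}. On the other hand, the last
triangle is the image of the first under a deck transformation which adds $x$
to every label, so the total change is $3x$.
\end{proof}

\begin{lemma}\label{lem:flip}
For the Whitehead move $\Delta\to\Delta'$ of Figure~1,
$$
P(\Delta')-P(\Delta)=a\wedge b\wedge c.
$$
\end{lemma}

\begin{proof}
Read Figure~1 in the universal cover. The move deletes the arc $ab$, for which
$(ab)^*=|v_1|-|v_3|=-(b+c)$, and creates the arc $bc$, for which
$(bc)^*=|v_2|-|v_0|=a+b$. The left apexes of $a,b,c,d$ move as
$$
v_2\to v_3,\qquad v_0\to v_3,\qquad v_0\to v_1,\qquad v_2\to v_1,
$$
which adds $-c,\ d,\ -a,\ b$ to $a^*,b^*,c^*,d^*$, respectively. No other apex
moves. (If an arc occurs as two of the sides, then both its apexes move, and
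the two contributions add.) Hence
\begin{align*}
P(\Delta')-P(\Delta)={}&(a+b)\otimes A(bc)+(b+c)\otimes A(ab)\\
&-c\otimes A(a)+d\otimes A(b)-a\otimes A(c)+b\otimes A(d).
\end{align*}
Substituting $d=-a-b-c$ and $A(d)=-A(abc)$, we get
\begin{align*}
P(\Delta')-P(\Delta)={}&a\otimes\{A(bc)-A(b)-A(c)\}\\
&+b\otimes\{A(ab)+A(bc)-A(b)-A(abc)\}\\
&+c\otimes\{A(ab)-A(a)-A(b)\}.
\end{align*}
By \eqref{eq:area}, the three expressions in braces are $b\wedge c$,
$c\wedge a$ and $a\wedge b$. The sum is thus $a\wedge b\wedge c$ by
\eqref{eq:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{lem:flip}, we have $j=\delta P$ with coefficients in
$H\otimes V$. Since $\La^3H$ is a submodule of $H\otimes V$, it follows that
$j$ is a well-defined cochain and a cocycle with coefficients in $\La^3H$. A
mapping class $\varphi$ carries the move with sides $a,b,c,d$ to the move with
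sides $\varphi(a),\varphi(b),\varphi(c),\varphi(d)$, so $j$ is equivariant. In
particular it is invariant under $\Isg$ and descends to $\GI$.

Now let $\varphi\in\Isg$, so that $\varphi(e)^*=e^*$ for every arc $e$ of
$\Delta$. Summing $j$ along a path from $\Delta$ to $\varphi(\Delta)$, and then
using \eqref{eq:two} and Lemma~\ref{lem:three}, we find
\begin{align*}
[j](\varphi)=P(\varphi(\Delta))-P(\Delta)
&=\sum_{e\in\Delta}e^*\otimes\{A(\varphi(e))-A(e)\}\\
&=2\sum_{e\in\Delta}e^*\otimes\tau_1(\varphi)(e)=6\,\tau_1(\varphi).
\qedhere
\end{align*}
\end{proof}

The same computation applies to an arbitrary $\varphi\in\Msg$. Fix $\Delta$
and, following \cite{MP}, let $\tilde j(\varphi)\in\La^3H$ be the sum of $j$
along any path from $\Delta$ to $\varphi(\Delta)$. The function
$\varphi\circ A\circ\varphi^{-1}$ again satisfies \eqref{eq:area}, so
$$
\kappa(\varphi)=A-\varphi\circ A\circ\varphi^{-1}
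$$
is a homomorphism $\pi\to V$, that is, an element of $H\otimes V$. We obtain
\cite[Theorem 3.3]{MP} together with a formula involving no Whitehead moves.

\begin{corollary}
For every $\varphi\in\Msg$,
$$
\tilde j(\varphi)=3\kappa(\varphi)+\varphi(P(\Delta))-P(\Delta).
$$
In particular, $\tilde j:\Msg\to\La^3H$ is a crossed homomorphism extending
$6\tau_1$.
\end{corollary}

\begin{proof}
We have $\tilde j(\varphi)=P(\varphi(\Delta))-P(\Delta)$, and
Lemma~\ref{lem:three} for the triangulation $\varphi(\Delta)$ gives
$$
P(\varphi(\Delta))-\varphi(P(\Delta))
=\sum_{e\in\Delta}\varphi(e)^*\otimes\kappa(\varphi)(\varphi(e))
=3\kappa(\varphi).
$$
This proves the formula. The identity
$\kappa(\varphi\psi)=\kappa(\varphi)+\varphi(\kappa(\psi))$ is immediate from
the definition of $\kappa$, so $\tilde j$ is a crossed homomorphism. Its
restriction to $\Isg$ was computed in Theorem~\ref{th:main}.
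\end{proof}

\section{Concluding remarks}

The primitive $P$ depends on the generators of $\pi$ only through an additive
constant. Indeed, two solutions of \eqref{eq:area} differ by some
$f\in\Hom(H,V)$, and by Lemma~\ref{lem:three} the corresponding primitives
differ by $3f$ at every vertex of $\GT$.

The relation with \cite{KT} is as follows. For a triangle $t$ with consecutive
counter-clockwise sides $x,y,z$, put $\eta_t=x\wedge y\in\La^2H$. In Figure~1
we have $(ab)^*\wedge(ab)=a\wedge b+c\wedge d$, so $e^*\wedge e$ is the sum of
$\eta_t$ over the two triangles bordering $e$. Since \eqref{eq:three} gives
$\sum_e e^*\wedge e=6\omega$, we recover the formula $\sum_t\eta_t=2\omega$ of
Kuno and Takezawa.

Finally, the proof also covers the surface with one boundary component studied
in \cite{BKP}\cite{Massuyeau}. There $*$ lies on the boundary, $\pi$ is free,
and one takes $V=\La^2H$. The boundary loop is an arc of every triangulation.
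Orient it with the surface on its left, and let its initial point stand in for
the missing right apex. This point never moves under a Whitehead move, and no
closed curve crosses the boundary, so the three lemmas and the proof of the
theorem go through unchanged.

\end{document}
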